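\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}

\def\ot{\otimes}
\def\va{\varepsilon}
\def\ov{\overline}
\def\un{\underline}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\iP}{\bar{\Phi}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\uo}{_{\langle 0\rangle}}
\newcommand{\ui}{_{\langle 1\rangle}}
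\newcommand{\gtl}{\mathbin{{>}\!\!{\blacktriangleleft}}}
\newcommand{\YD}{\mathcal{YD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Diagonal crossed products without antipode]
{Generalized diagonal crossed products for quasi-bialgebras without antipode.
Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the theory of generalized diagonal crossed products of
Bulacu, Panaite and Van Oystaeyen extends beyond quasi-Hopf algebras. For a
quasi-bialgebra $H$, all these products exist if and only if $H^{op}$ has a
preantipode. The description of generalized Yetter-Drinfeld modules as modules
over such a product holds if and only if the finite dimensional $H$-modules have
right duals. We also extend the description of Hopf bimodules by a two-sided
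smash product. Finally we construct, over any field, a noetherian
quasi-bialgebra which has a preantipode but no antipode. This answers a question
of Saracco and shows that our hypotheses are strictly weaker than the earlier ones.
\end{abstract}
\maketitle

\section{Introduction}

Drinfeld's quasi-bialgebras \cite{d} are the algebras whose modules form a
monoidal category under the tensor product of vector spaces, with a possibly
nontrivial associativity constraint. An antipode provides two things at once:
finite dimensional modules acquire duals, and these duals are carried in a
natural way by the dual vector spaces. Over a bialgebra the second property
follows from the first, since monoidal functors preserve duals. Over a
quasi-bialgebra the forgetful functor is not monoidal. So, given a theorem on
quasi-Hopf algebras, one may ask which part of the antipode it really needs.

We answer this for diagonal crossed products. These were introduced by Hausser
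and Nill \cite{hn} in order to realize the quantum double, and were generalized
by Bulacu, Panaite and Van Oystaeyen \cite{bpv}. For a quasi-Hopf algebra $H$
with bijective antipode, an $H$-bimodule algebra $\cA$ and an $H$-bicomodule
algebra $\bA$, the latter authors construct an associative algebra
$\cA\bowtie\bA$. They prove that the category ${}_{\bA}\YD(H)^C$ of generalized
Yetter-Drinfeld modules is isomorphic to ${}_{C^*\bowtie\bA}\cM$ if $C$ is finite
dimensional \cite[Theorem 10.4]{bpv}. They also prove that $H^*$-Hopf bimodules
are the modules over a two-sided smash product if $H$ is finite dimensional
\cite[Theorem 9.9]{bpv}. Bulacu, Caenepeel and Torrecillas \cite{bct} treated
infinite dimensional $C$ by means of corings and rational modules, and Schauenburg
\cite{s1} gave a categorical approach to the double. In all these works $H$ is a
quasi-Hopf algebra.

A possibly weaker structure, the \emph{preantipode}, was introduced by Ardizzoni
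and Pavarin \cite{ap} for coquasi-bialgebras and by Saracco \cite{sa1} for
quasi-bialgebras. Its existence is equivalent to the structure theorem for
quasi-Hopf bimodules. For coquasi-bialgebras it is strictly weaker than an
antipode, by an example of Schauenburg \cite{s2} in which a comodule and its dual
have different dimensions. For finite dimensional quasi-bialgebras the two notions
agree \cite{s3}. Whether they agree for all quasi-bialgebras was left open in
\cite{sa1} and again in \cite{sa2}.

We are thus led to three conditions on a quasi-bialgebra $H$, each of which
implies the next:
\begin{itemize}
\item[(A)] $H^{cop}$ has an antipode (as it does in the setting of \cite{bpv});
\item[(B)] $H^{cop}$, or equivalently $H^{op}$, has a preantipode;
\item[(C)] every finite dimensional left $H$-module has a right dual.
\end{itemize}
We prove that (B) is necessary and sufficient for the existence of all generalized
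diagonal crossed products, that (C) is necessary and sufficient for the theorem
on Yetter-Drinfeld modules, and that neither implication can be reversed.

The paper is organized as follows. In Section \ref{adm} we study a version of (B)
for a single module. We find in particular that over a quasi-bialgebra a module
and its dual always have the same dimension, so that the obstruction in
Schauenburg's example is not available.

In Section \ref{dcp} we attach to $\cA$ and $\bA$ a universal algebra, over an
arbitrary quasi-bialgebra. We show that it has the form of a crossed product for
all $\cA$ and $\bA$ exactly when (B) holds (Theorem \ref{main}). It is then a free
$\bA$-module of rank $\dim\cA$.

Section \ref{yd} contains the characterization by (C) of the quasi-bialgebras for
which \cite[Theorem 10.4]{bpv} is true (Theorem \ref{mainyd}). In Section \ref{hb}
we extend \cite[Theorem 9.9]{bpv} to all $H$, of any dimension, such that $H$ and
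$H^{op}$ have preantipodes. For this last result we prove only sufficiency.

In Section \ref{ex} we construct a quasi-bialgebra $H$, finite over an affine
central subalgebra, such that $H$ and $H^{cop}$ both have a preantipode and neither
has an antipode (Theorem \ref{mainex}). All our results apply to it.

A word on methods. The multiplication of \cite{bpv} involves $S^{-1}$ and the
Drinfeld twist, so it cannot be written down here. We start instead from the
intertwiner relations of \cite{hn}, which involve neither, and we use them for
linear maps in place of generating matrices. The canonical map of Section \ref{adm}
is a comodule algebra version of a map used in \cite{s3,sa1}. The transport of
structure in Section \ref{ex} is close to the Morita theory of Tang, Weinstein and
Zhu \cite[Section 5]{twz}, where the role of self-conjugate progenerators was
pointed out. Our contribution there is a progenerator which is compatible with
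tensor products but is not self-conjugate.

\section{Preliminaries}

We work over a field $k$, with the conventions of \cite{bpv}. Statements of that
paper are numbered as in its arXiv version. An \emph{$\bA$-ring} is an algebra
together with an algebra map from $\bA$ to it.

\subsection{Antipodes and preantipodes}
Let $(H,\Delta,\va,\Phi)$ be a quasi-bialgebra. We write $\Delta(h)=h_1\ot h_2$,
$\Phi=X^1\ot X^2\ot X^3$ and $\iP=\Phi^{-1}=x^1\ot x^2\ot x^3$. The associativity
constraint is left multiplication by $\Phi$ in ${}_H\cM$, right multiplication by
$\iP$ in $\cM_H$, and conjugation by $\Phi$ in ${}_H\cM_H$. Algebras in these three
categories are called left module, right module and bimodule algebras. A one-sided
module is regarded as a bimodule by letting $H$ act through $\va$ on the other side.

An \emph{antipode} consists of an algebra anti-endomorphism $S$ and elements
$\alpha,\beta$ with
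\begin{gather*}
S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\\
X^1\beta S(X^2)\alpha X^3=1=S(x^1)\alpha x^2\beta S(x^3).
\end{gather*}
We do not require $S$ to be bijective. A \emph{preantipode} \cite{sa1} is a linear
map $\mathsf S:H\to H$ with
$h_1\mathsf S(gh_2)=\va(h)\mathsf S(g)=\mathsf S(h_1g)h_2$ and
$X^1\mathsf S(X^2)X^3=1$. An antipode gives the preantipode $\beta S(-)\alpha$.
The quasi-bialgebras $H^{op}$ and $H^{cop}$ have reassociators $\iP$ and
$x^3\ot x^2\ot x^1$. Their preantipodes are the same maps, namely the linear maps
$\sigma:H\to H$ with
\begin{equation}\label{skew}
\sigma(h_2g)h_1=\va(h)\sigma(g)=h_2\sigma(gh_1),\qquad x^3\sigma(x^2)x^1=1 .
\end{equation}
We call such a map a \emph{skew preantipode} of $H$.

A \emph{right dual} of $V\in{}_H\cM$ is a module $Z$ with morphisms $k\to Z\ot V$
and $\ev:V\ot Z\to k$ satisfying the two zigzag identities.

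\subsection{Bicomodule algebras and leg notation}
An $H$-bicomodule algebra \cite{hn} is an algebra $\bA$ with counital algebra maps
$\lambda(u)=u_{[-1]}\ot u_{[0]}\in H\ot\bA$ and $\rho(u)=u\uo\ot u\ui\in\bA\ot H$,
and invertible elements $\Phi_\lambda\in H\ot H\ot\bA$,
$\Phi_{\lambda,\rho}\in H\ot\bA\ot H$, $\Phi_\rho\in\bA\ot H\ot H$, subject to axioms
which we state in leg notation.

In $\bA\ot H^{\ot n}$ the factor $\bA$ is leg $0$ and the others are legs
$1,\dots,n$. For a bracketed word $a$ in distinct legs, $u^a$ is the image of $u$
under the corresponding composite of $\Delta,\lambda,\rho$, placed in these legs.
Thus $u^{01}$ is $\rho(u)$ and $u^{10}$ is $\lambda(u)$ with its factors exchanged.
We define $\Phi^{a,b,c}$ by treating the three factors of $\Phi_\rho$,
$\Phi_{\lambda,\rho}$, $\Phi_\lambda$ or $\Phi$ in this way, according as $0$ occurs
in $a$, in $b$, in $c$ or nowhere. Its inverse is $\iP^{a,b,c}$. The axioms say that
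\begin{gather}
\Phi^{a,b,c}\,u^{(ab)c}=u^{a(bc)}\,\Phi^{a,b,c},\label{qc}\\
\Phi^{b,c,d}\,\Phi^{a,bc,d}\,\Phi^{a,b,c}=\Phi^{a,b,cd}\,\Phi^{ab,c,d},\label{pent}
\end{gather}
for all positions of the leg $0$. Moreover, each reassociator becomes $1$ when $\va$
is applied to one of its $H$-factors; we call this \emph{normalization}. The basic
example is $\bA=H$.

A right $H$-comodule algebra $\fA$ has only $\rho$ and $\Phi_\rho$, and the axioms
are those in which $0$ comes first. We write $\Phi_\rho=\tX^1\ot\tX^2\ot\tX^3$ and
$\Phi_\rho^{-1}=\tx^1\ot\tx^2\ot\tx^3$. We use the same letters with a subscript
$\lambda$ for $\Phi_\lambda^{\pm1}$, and we put
$\Phi_{\lambda,\rho}^{-1}=\theta^1\ot\theta^2\ot\theta^3$.

For a right $H$-module $W$ and a left $H$-module $D$ we have the $\fA$-bimodules
\begin{align*}
\sR(W)&=\fA\ot W,& u(a\ot w)u'&=uau'\uo\ot wu'\ui,\\
\sE(D)&=\fA\ot D,& u(a\ot d)u'&=u\uo au'\ot u\ui d .
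\end{align*}
Note that $\sE(D)\ot_\fA M=M\ot D$, with the diagonal action, for every left
$\fA$-module $M$.

\section{Admissible modules}\label{adm}

For a right $H$-module $W$, let $\ov W=\sR(W)\ot_Hk$, formed with $\fA=H$. This
left $H$-module is the quotient of $H\ot W$ by the relations
\begin{equation}\label{bar}
\ov{gh_1\ot wh_2}=\va(h)\,\ov{g\ot w}.
\end{equation}
For every right comodule algebra $\fA$ define
\[
\kappa=\kappa_W:\sR(W)\to\sE(\ov W),\qquad
\kappa(a\ot w)=a\uo\tx^1\ot\ov{a\ui\tx^2\ot w\tx^3}.
\]
This map is natural in $W$. It is clearly left $\fA$-linear, and it is right
$\fA$-linear by \eqref{qc} and \eqref{bar}. For $\fA=H$, normalization shows that
$\kappa\ot_Hk$ is the identity of $\ov W$.

\begin{definition}
The right $H$-module $W$ is \emph{admissible} if there is a linear map
$\sigma_W:\ov W\to W$ such that, for all $h\in H$, $p\in\ov W$, $w\in W$,
\begin{gather}
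\sigma_W(h_2p)h_1=\va(h)\sigma_W(p),\label{s1}\\
\sigma_W(\ov{x^2\ot wx^3})x^1=w.\label{s2}
\end{gather}
\end{definition}

\begin{lemma}\label{kappa}
The following are equivalent: {\rm(a)} $W$ is admissible; {\rm(b)} $\kappa_W$ is
bijective for every $\fA$; {\rm(c)} $\kappa_W$ is bijective for $\fA=H$. In this case
\begin{gather}
\kappa_W^{-1}(b\ot p)=\big(\tX^1\ot\sigma_W(\tX^3p)\tX^2\big)b,\label{kinv}\\
\ov{X^1\ot\sigma_W(X^3p)X^2}=p.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Assume (a), and let $\kappa'$ be the map given by the right hand side of
\eqref{kinv}. It is right $\fA$-linear, and it is left $\fA$-linear by \eqref{qc}
and \eqref{s1}. So it suffices to evaluate $\kappa'\kappa$ on $1\ot w$ and
$\kappa\kappa'$ on $1\ot p$.

The element $\kappa'\kappa(1\ot w)$ is the image of
\[
\Phi^{0,1,2}\iP^{01,2,3}=\iP^{0,12,3}\iP^{1,2,3}\Phi^{0,1,23}
\]
under $a\ot h\ot g\ot g'\mapsto a\ot\sigma_W(\ov{g\ot wg'})h$. The first factor on
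the right may be dropped by \eqref{s1} and normalization, and the last one by
\eqref{bar} and normalization. By \eqref{s2}, what remains gives $1\ot w$. Thus
$\kappa'\kappa=id$. Taking $\fA=H$ and applying $-\ot_Hk$, we get
$\kappa'\ot_Hk=id$, which is \eqref{s3}.

Similarly, $\kappa\kappa'(1\ot p)$ is the image of
\[
\Phi^{01,2,3}\iP^{0,1,2}=\iP^{0,1,23}\Phi^{1,2,3}\Phi^{0,12,3}
\]
under $a\ot h\ot g\ot g'\mapsto a\ot\ov{h\ot\sigma_W(g'p)g}$. The outer factors may be
dropped for the same reasons, and \eqref{s3} gives $1\ot p$. This proves (b).

Assume (c). The map $e=\va\ot id:H\ot W\to W$ satisfies $e(hyh')=\va(h)e(y)h'$ for
$y\in\sR(W)$. Put $\sigma_W(p)=e\kappa^{-1}(1\ot p)$, so that
$e\kappa^{-1}(b\ot p)=\sigma_W(p)b$. Applying this formula to
$h(1\ot p)=h_1\ot h_2p$ gives \eqref{s1}, and applying it to $\kappa(1\ot w)$ gives
\eqref{s2}.
\end{proof}

Part (i) of the next result is essentially contained in \cite{sa1}.

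\begin{proposition}\label{admprop}
\begin{itemize}
\item[(i)] $H$ has a skew preantipode if and only if the right regular module is
admissible, if and only if all right $H$-modules are admissible.
\item[(ii)] A finite dimensional $W$ is admissible if and only if the left module
$W^*$ has a right dual. This dual is then $\ov W$.
\item[(iii)] If $W$ is admissible then $\dim\ov W=\dim W$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Given $\sigma$, the formula $\sigma_W(\ov{h\ot w})=w\sigma(h)$ is well defined
and satisfies \eqref{s1} and \eqref{s2}, by \eqref{skew}. Conversely, let $W=H$ be
admissible. Since $\sigma_H=e\kappa^{-1}(1\ot-)$ and $e,\kappa$ are natural in $W$,
we have $\sigma_H(\ov{h\ot w})=w\sigma(h)$ with $\sigma(h)=\sigma_H(\ov{h\ot1})$.
Now \eqref{bar}, \eqref{s1} and \eqref{s2} give \eqref{skew}.

(ii) Let $\{w_i\}$, $\{f^i\}$ be dual bases of $W$ and $W^*$. By \eqref{bar}, the
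element $\sum\ov{1\ot w_i}\ot f^i$ of $\ov W\ot W^*$ is invariant. Linear maps
$\sigma_W:\ov W\to W$ correspond to linear forms $\ev$ on $W^*\ot\ov W$ by
$\ev(f\ot p)=f(\sigma_W(p))$. Under this correspondence \eqref{s1} says that $\ev$
is $H$-linear, while \eqref{s2} and \eqref{s3} are the zigzag identities. So $\ov W$
is a right dual of $W^*$ if $W$ is admissible.

Conversely, let $Z$ be a right dual with coevaluation $\sum z_i\ot f^i$. Invariance
of this element shows that $\iota(\ov{h\ot w_i})=hz_i$ defines a morphism
$\iota:\ov W\to Z$. The formula $f(\sigma_W(p))=\ev(f\ot\iota(p))$ then gives a map
satisfying \eqref{s1} and \eqref{s2}.

(iii) Choose $n$ such that $\Phi$ and $\iP$ are sums of at most $n$ pure tensors.
By \eqref{s2} and \eqref{s3},
\[
\dim W\le n\dim\ov W,\qquad\dim\ov W\le n\dim W .
\]
This settles the infinite dimensional case. If $\dim W<\infty$, then a right dual
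of a tensor product is the reversed tensor product of right duals. So by (ii) the
module $W^{\ot m}$ is admissible and $\dim\ov{W^{\ot m}}=(\dim\ov W)^m$. Apply the
two inequalities to $W^{\ot m}$, take $m$-th roots and let $m\to\infty$.
\end{proof}

Put $P_H=\ov H$. It is a left $H\ot H$-module, and $\ov W=W\ot_HP_H$, where $H$ acts
on $P_H$ through the second tensor factor. The following criterion goes back to
\cite[Proposition 1.5]{d} and to the proof of \cite[Theorem 3.1]{s3}. It shows that
an antipode is just what is needed to identify $\ov W$ with $W$ naturally.

\begin{proposition}\label{free}
Let $H$ have a skew preantipode. Then $H^{cop}$ has an antipode if and only if $P_H$
is free of rank one over the second tensor factor. If $(s,\alpha,\beta)$ is such an
antipode, then $\ov{h\ot w}\mapsto w\beta s(h)$ is a bijection $\ov W\to W$ for every $W$.
\end{proposition}

\begin{proof}
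Given $(s,\alpha,\beta)$, we may take $\sigma=\beta s(-)\alpha$. The stated map is
well defined, and $w\mapsto\ov{X^1\ot ws(X^3)\alpha X^2}$ is its inverse, by
\eqref{s3} and the axiom $s(X^3)\alpha X^2\beta s(X^1)=1$. For $W=H$ it is linear
over the second factor.

Conversely, let $\psi:P_H\to H$ be an isomorphism over the second factor. The first
factor then acts by $\psi(hp)=\psi(p)s(h)$ for an anti-endomorphism $s$. Also
$\psi(\ov{h\ot w})=w\beta s(h)$ and $\sigma_H(p)=\psi(p)\alpha$ for some
$\alpha,\beta\in H$. The relations \eqref{bar}, \eqref{s1}, \eqref{s2}, \eqref{s3}
become the four antipode axioms for $H^{cop}$.
\end{proof}

\section{Generalized diagonal crossed products}\label{dcp}

Let $\bA$ be a bicomodule algebra and $V$ an $H$-bimodule. A linear map $G$ from $V$
to an $\bA$-bimodule is an \emph{intertwiner} if
\begin{equation}\label{int}
u\uo G(vu\ui)=G(u_{[-1]}v)u_{[0]}\qquad(u\in\bA,\ v\in V).
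\end{equation}
Let $V\to T(V)$, $v\mapsto[v]$, be the universal intertwiner. Thus $T(V)$ is the
quotient of $\bA\ot V\ot\bA$ by the sub-bimodule generated by \eqref{int}. The
functor $T$ preserves colimits, and $T(k)=\bA$. For a right module $W$ we have
$T(W)=\sR(W)$. For a left module $V$ we have $T(V)=V\ot\bA$, with the diagonal left
action.

Let $G_i:V_i\to\Lambda$ be intertwiners with values in an $\bA$-ring. A word
$\omega_0G_1\omega_1\cdots G_n\omega_n$, with $\omega_j\in\bA\ot H^{\ot n}$, denotes
the following map $V_1\ot\cdots\ot V_n\to\Lambda$. The components in leg $0$ are
multiplied in $\Lambda$ where they stand. The product of the components in leg $i$
which precede $G_i$ acts on $v_i$ from the right. The product of those which follow
$G_i$ acts on $v_i$ from the left. Components in legs other than $0$ and $i$ can be
moved past $G_i$, and \eqref{int} reads $u^{0i}G_i=G_iu^{i0}$. Put
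\[
G_1*G_2=\Phi^{0,1,2}\,G_1\,\iP^{1,0,2}\,G_2\,\Phi^{1,2,0},
\]
that is,
\[
(G_1*G_2)(v\ot w)=\tX^1\,G_1(\theta^1\tX^1_\lambda v\tX^2)\,\theta^2\,
G_2(\tX^2_\lambda w\tX^3\theta^3)\,\tX^3_\lambda .
\]

\begin{lemma}\label{star}
The map $G_1*G_2$ is an intertwiner on $V_1\ot V_2$. The maps $(G_1*G_2)*G_3$ and
$G_1*(G_2*G_3)$ correspond under the associativity constraint of ${}_H\cM_H$. The
unit map $k\to\Lambda$ is neutral for $*$.
\end{lemma}

\begin{proof}
By \eqref{qc} and \eqref{int}, when $u^{0(12)}$ is moved from left to right through
the five factors of $G_1*G_2$ it becomes successively $u^{(01)2}$, $u^{(10)2}$,
$u^{1(02)}$, $u^{1(20)}$ and $u^{(12)0}$. This is the first assertion. For the second
we use \eqref{pent} once in each step, together with \eqref{int}:
\begin{align*}
&\Phi^{1,2,3}\big((G_1*G_2)*G_3\big)\\
&=\Phi^{1,2,3}\Phi^{0,12,3}\Phi^{0,1,2}\,G_1\,\iP^{1,0,2}\,G_2\,
 \Phi^{1,2,0}\iP^{12,0,3}\,G_3\,\Phi^{12,3,0}\\
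&=\Phi^{0,1,23}\,G_1\,\Phi^{10,2,3}\iP^{1,0,2}\,G_2\,
 \Phi^{1,2,0}\iP^{12,0,3}\,G_3\,\Phi^{12,3,0}\\
&=\Phi^{0,1,23}\,G_1\,\iP^{1,0,23}\Phi^{0,2,3}\,G_2\,
 \Phi^{1,20,3}\Phi^{1,2,0}\iP^{12,0,3}\,G_3\,\Phi^{12,3,0}\\
&=\Phi^{0,1,23}\,G_1\,\iP^{1,0,23}\Phi^{0,2,3}\,G_2\,
 \iP^{2,0,3}\,G_3\,\Phi^{1,2,30}\Phi^{12,3,0}\\
&=\Phi^{0,1,23}\,G_1\,\iP^{1,0,23}\Phi^{0,2,3}\,G_2\,
 \iP^{2,0,3}\,G_3\,\Phi^{2,3,0}\Phi^{1,23,0}\Phi^{1,2,3}\\
&=\big(G_1*(G_2*G_3)\big)\Phi^{1,2,3}.
\end{align*}
So the first map takes at $y\Phi$ the value which the second takes at $\Phi y$, as
required. The last assertion follows from normalization.
\end{proof}

Apply the lemma to the universal intertwiners, with values in the tensor algebra of
$\bigoplus T(V_i)$ over $\bA$. We obtain natural bimodule maps
\[
\xi_{V,W}:T(V\ot W)\to T(V)\ot_\bA T(W),\qquad
[v\ot w]\mapsto([\,\cdot\,]*[\,\cdot\,])(v\ot w),
\]
which are coassociative and counital. In other words, $T$ is a colax monoidal functor.

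\begin{definition}
Let $\cA$ be a bimodule algebra with multiplication $m$. We denote by $U(\cA,\bA)$
the universal $\bA$-ring with an intertwiner $\Gamma:\cA\to U(\cA,\bA)$ such that
\begin{equation}\label{rel}
\Gamma(1)=1,\qquad\Gamma\circ m=\Gamma*\Gamma .
\end{equation}
Let $j:T(\cA)\to U(\cA,\bA)$ be the bimodule map $[\varphi]\mapsto\Gamma(\varphi)$.
If $j$ is bijective, we say that \emph{the diagonal crossed product exists}, and we
write $\cA\bowtie\bA$ for $U(\cA,\bA)$.
\end{definition}

Thus existence means that the algebra is spanned by $\bA\Gamma(\cA)\bA$, and that
\eqref{rel} imposes no linear relations beyond \eqref{int}. We compare this with the
construction of \cite{bpv} in Remark \ref{compare}.

\begin{lemma}\label{special}
\begin{itemize}
\item[(i)] $\xi_{V,W}$ is bijective if the left action on $V$ is trivial, or if the
right action on $W$ is trivial.
\item[(ii)] Let $V$ be a left module and $W$ a right module. Then
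\[
T(V\ot W)=\sR(W)\ot_\bA(V\ot\bA),\qquad T(V)\ot_\bA T(W)=V\ot\sR(W),
\]
and, as maps to $V\ot\bA\ot\ov W$,
\begin{equation}\label{square}
(id_V\ot\kappa_W)\circ\xi_{V,W}=\Phi_{\lambda,\rho}\cdot(\kappa_W\ot_\bA id).
\end{equation}
In particular $\xi_{V,W}$ is bijective if $W$ is admissible, and for $\bA=H$ we have
$\xi_{V,W}\ot_Hk=\kappa_W\ot_HV$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let the left action on $V$ be trivial. The source and the target of $\xi$ are
both quotients of $(\bA\ot V\ot W)\ot\bA$. With $\bullet$ denoting the left action on
$W$, the respective relations are
\[
yu^{0(12)}\ot b=(u_{[-1]}\bullet y)\ot u_{[0]}b,\qquad
yu^{(01)2}\ot b=(u_{[-1]}\bullet y)\ot u_{[0]}b .
\]
The map $\xi$ is induced by the bijection $y\mapsto y\Phi_\rho$. By \eqref{qc}, this
bijection carries the first family of relations onto the second. The other case is
symmetric, with left multiplication by $\Phi_\lambda$ on $V\ot W\ot\bA$.

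(ii) The two identifications follow from the definition of $T$. Both sides of
\eqref{square} are bimodule maps to $V\ot\sE(\ov W)$, so we compare them on
$[v\ot w]=(1\ot w)\ot(v\ot1)$. Here $\xi[v\ot w]=\theta^1v\ot\theta^2\ot w\theta^3$.
Consider the map which sends $a\ot h\ot g\ot g'$ to $hv\ot a\ot\ov{g\ot wg'}$. The
left side of \eqref{square} is the image of $\iP^{1,02,3}\iP^{0,2,3}$, and the right
side is the image of
\[
\Phi^{1,0,2}\iP^{10,2,3}=\iP^{1,02,3}\iP^{0,2,3}\Phi^{1,0,23}.
\]
The last factor may be dropped by \eqref{bar}, which proves \eqref{square}. The final
assertions follow from Lemma \ref{kappa}, normalization and $\kappa\ot_Hk=id$.
\end{proof}

\begin{proposition}\label{strong}
Let $W$ be a bimodule which is admissible as a right module. Then $\xi_{V,W}$ is
bijective for every bimodule $V$, and
\begin{equation}\label{basis}
\ov W\ot\bA\to T(W),\qquad p\ot b\mapsto\tX^1[\sigma_W(\tX^3p)\tX^2]\,b,
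\end{equation}
is an isomorphism of right $\bA$-modules.
\end{proposition}

\begin{proof}
Let $W'$ be the right module underlying $W$. Then $W$ is the cokernel of a bimodule
map $W'\ot(H\ot H)\to W'\ot H$, where the second factors are free left modules. The
same holds for $V$. The source and target of $\xi$ are right exact in each variable.
So we may assume $V=V'\ot V''$ and $W=W'\ot W''$, where $V',W'$ are right modules,
$V'',W''$ are left modules, and $W'$ is admissible.

By Lemma \ref{star}, the iterated map
\[
T(V\ot W)\to T(V')\ot_\bA T(V'')\ot_\bA T(W')\ot_\bA T(W'')
\]
can be computed from any bracketing. The bracketing $V'\ot((V''\ot W')\ot W'')$ gives
a composite of three maps, each bijective by Lemma \ref{special}. The original
bracketing gives $(\xi_{V',V''}\ot\xi_{W',W''})\xi_{V,W}$, whose first factor is
bijective by Lemma \ref{special}(i). Hence $\xi_{V,W}$ is bijective.

Now let $W$ be arbitrary again, and denote by $\bullet$ all the actions induced by
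its left action. Then $T(W)$ is the quotient of $\sR(W)\ot\bA$ by the relations
$yu\ot b=(u_{[-1]}\bullet y)\ot u_{[0]}b$. The isomorphism $\kappa_W$ is right
$\bA$-linear and commutes with $\bullet$. It therefore identifies $T(W)$ with the
quotient of $\bA\ot\ov W\ot\bA$ by
$cu\ot p\ot b=c\ot(u_{[-1]}\bullet p)\ot u_{[0]}b$. This quotient is
$1\ot\ov W\ot\bA$, and \eqref{kinv} gives \eqref{basis}.
\end{proof}

\begin{proposition}\label{exist}
Let $\cA\neq0$ be a bimodule algebra which is admissible as a right module. Then
$\cA\bowtie\bA$ exists for every $\bA$. It contains $\bA$ as a subalgebra and is a
free right $\bA$-module of rank $\dim\cA$.
\end{proposition}

\begin{proof}
Give $T(\cA)$ the multiplication $T(m)\circ\xi_{\cA,\cA}^{-1}$ and the unit
$\bA=T(k)\to T(\cA)$. The iterated map $T((\cA\ot\cA)\ot\cA)\to T(\cA)^{\ot_\bA3}$ is
bijective by Proposition \ref{strong}. By Lemma \ref{star} and naturality of $\xi$, its
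composites with the two triple products of $T(\cA)$ are the images under $T$ of the
two triple products of $\cA$, which agree. So $T(\cA)$ is an associative $\bA$-ring;
the unit axiom follows from counitality of $\xi$.

By construction $[\,\cdot\,]$ satisfies \eqref{rel}. This gives a morphism
$U(\cA,\bA)\to T(\cA)$ which is left inverse to $j$. On the other hand, $j$ is a
morphism of $\bA$-rings by \eqref{rel}, and its image contains the generators. So $j$
is bijective. The rank is given by \eqref{basis} and Proposition \ref{admprop}(iii).
Finally, $\kappa(1\ot1_\cA)=1\ot\ov{1\ot1_\cA}$. Hence $\ov{1\ot1_\cA}\ne0$, and
$u\in\bA$ corresponds to $\ov{1\ot1_\cA}\ot u$ under \eqref{basis}.
\end{proof}

For the converse we use algebras $\cA=k\oplus\cA_+$, where $\cA_+$ is a sub-bimodule
closed under multiplication. The relations \eqref{rel} which involve $1$ are then
consequences of $\Gamma(1)=1$. So $U(\cA,\bA)$ is the tensor algebra of $T(\cA_+)$ over
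$\bA$, modulo the relations
\begin{equation}\label{aug}
\xi(y)=T(m)(y),\qquad y\in T(\cA_+\ot\cA_+).
\end{equation}
It inherits every grading of $\cA_+$.

\begin{theorem}\label{main}
For a quasi-bialgebra $H$ the following are equivalent.
\begin{itemize}
\item[(i)] $H$ has a skew preantipode.
\item[(ii)] $\cA\bowtie\bA$ exists for all bimodule algebras $\cA$ and all bicomodule
algebras $\bA$.
\item[(iii)] $\cA\bowtie H$ exists for all bimodule algebras $\cA$.
\end{itemize}
In this case $\cA\bowtie\bA$ is a free right $\bA$-module of rank $\dim\cA$.
\end{theorem}

\begin{proof}
Propositions \ref{admprop}(i) and \ref{exist} give (i)$\Rightarrow$(ii) and the last
assertion, and (ii)$\Rightarrow$(iii) is clear.

Assume (iii). Let $V$ be the left regular module and $W$ the right regular module.
Put $\cA_+=V\oplus W\oplus(V\ot W)$, with $vw=v\ot w$ and all other products zero. Give
$V$ and $W$ the bidegrees $(1,0)$ and $(0,1)$. In bidegree $(1,1)$ the tensor algebra is
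\[
T(V\ot W)\oplus\big(T(V)\ot_HT(W)\big)\oplus\big(T(W)\ot_HT(V)\big).
\]
The relations \eqref{aug} identify the first summand with its image in the second. They
also kill the third, since $\xi_{W,V}$ is onto by Lemma \ref{special}(i). Hence in this
bidegree $j$ is $\xi_{V,W}$, which is therefore bijective. By Lemma \ref{special}(ii),
so is $\kappa_W\ot_HV=\kappa_W$. Now (i) follows from Lemma \ref{kappa} and Proposition
\ref{admprop}(i).
\end{proof}

\begin{remark}\label{compare}
Let $H$ be a quasi-Hopf algebra with bijective antipode $S$. Then Proposition \ref{free}
identifies $\ov\cA$ with $\cA$, and \eqref{basis} becomes
$\varphi\ot u\mapsto\tilde q^1\Gamma(\varphi\tilde q^2)u$, where
$\tilde q=\tX^1\ot S^{-1}(\alpha\tX^3)\tX^2$. In the algebra of \cite{bpv}, the element
$\varphi\bowtie u$ has this same expression in terms of the map $\Gamma$ of
\cite[Proposition 3.8]{bpv}. That map satisfies \eqref{int} and \eqref{rel}, by the
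computations proving \cite[Lemma 10.3]{bpv}, read with the identity of $\cA$ in place of
the dual bases. So the two algebras coincide. This comparison is not used below.
\end{remark}

\section{Yetter-Drinfeld modules as modules over a diagonal crossed product}\label{yd}

A Yetter-Drinfeld datum $(H,\bA,C)$ consists of a quasi-bialgebra, a bicomodule algebra
and a coalgebra $C$ in ${}_H\cM_H$, with comultiplication
$c\mapsto c_{\un1}\ot c_{\un2}$. Following \cite[Definition 10.1]{bpv}, an object of
${}_\bA\YD(H)^C$ is a left $\bA$-module $M$ with a counital linear map
$M\to M\ot C$, $m\mapsto m_{(0)}\ot m_{(1)}$, such that
\begin{align}
&u\uo m_{(0)}\ot u\ui m_{(1)}=(u_{[0]}m)_{(0)}\ot(u_{[0]}m)_{(1)}u_{[-1]},\label{yda}\\
&(\theta^2m_{(0)})_{(0)}\ot(\theta^2m_{(0)})_{(1)}\theta^1\ot\theta^3m_{(1)}\nonumber\\
&\qquad=\tx^1(\tx^3_\lambda m)_{(0)}\ot\tx^2(\tx^3_\lambda m)_{(1)\un1}\,\tx^1_\lambda
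\ot\tx^3(\tx^3_\lambda m)_{(1)\un2}\,\tx^2_\lambda .\label{ydb}
\end{align}
The dual $C^*$ is a bimodule algebra under convolution, with
$(h\varphi h')(c)=\varphi(h'ch)$.

\begin{lemma}\label{ydlemma}
If $\dim C<\infty$, then ${}_\bA\YD(H)^C$ is isomorphic to the category of left
$U(C^*,\bA)$-modules, by a functor which preserves the underlying $\bA$-modules.
\end{lemma}

\begin{proof}
Linear maps $M\to M\ot C$ correspond to linear maps $\Gamma:C^*\to\End_k(M)$ by
$\Gamma(\varphi)m=\varphi(m_{(1)})m_{(0)}$. Counitality becomes $\Gamma(1)=1$, and
\eqref{yda} becomes \eqref{int}. Pairing \eqref{ydb} with $\varphi\ot\psi$ gives
\[
\Gamma(\theta^1\varphi)\,\theta^2\,\Gamma(\psi\theta^3)
=\tx^1\,\Gamma\big((\tx^1_\lambda\varphi\tx^2)(\tx^2_\lambda\psi\tx^3)\big)\,\tx^3_\lambda .
\]
Multiplying by $\Phi^{0,1,2}$ on the left and by $\Phi^{1,2,0}$ on the right, we see
that this is equivalent to $\Gamma*\Gamma=\Gamma\circ m$.
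\end{proof}

Condition (iii) below makes no reference to our construction. So no other definition of
the crossed product can extend \cite[Theorem 10.4]{bpv} to a larger class of
quasi-bialgebras.

\begin{theorem}\label{mainyd}
For a quasi-bialgebra $H$ the following are equivalent.
\begin{itemize}
\item[(i)] Every finite dimensional left $H$-module has a right dual.
\item[(ii)] For every Yetter-Drinfeld datum $(H,\bA,C)$ with $\dim C<\infty$, the algebra
$C^*\bowtie\bA$ exists and is a free right $\bA$-module of rank $\dim C$, and
${}_\bA\YD(H)^C\cong{}_{C^*\bowtie\bA}\cM$ by the functor of Lemma \ref{ydlemma}.
\item[(iii)] For every finite dimensional bimodule coalgebra $C$ there are an $H$-ring
$\Lambda$, free of rank $\dim C$ as a right $H$-module, and an isomorphism
${}_H\YD(H)^C\cong{}_\Lambda\cM$ commuting with the forgetful functors to ${}_H\cM$.
\end{itemize}
For a single datum, the conclusion of {\rm(ii)} holds as soon as the left module $C$ has a
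right dual.
\end{theorem}

\begin{proof}
If the left module $C$ has a right dual, then the right module $C^*$ is admissible by
Proposition \ref{admprop}(ii). So Proposition \ref{exist} and Lemma \ref{ydlemma} prove
the last assertion and (i)$\Rightarrow$(ii). Clearly (ii) implies (iii).

Assume (iii). Let $\cA$ be a finite dimensional bimodule algebra and put $C=\cA^*$. Then
$\Lambda\cong U(\cA,H)$ as $H$-rings, because both are the endomorphism algebra of the
forgetful functor to vector spaces. Consequently
\begin{equation}\label{count}
\dim\big(U(\cA,H)\ot_HM\big)=\dim\cA\cdot\dim M
\end{equation}
for all finite dimensional left modules $M$.

Let $V$ be a finite dimensional left module and $W=V^*$. First take $\cA_+=W$ with zero
multiplication. By \eqref{aug} and Lemma \ref{special}(i), $U(\cA,H)=H\oplus\sR(W)$. Thus
\eqref{count} gives $\dim(\sR(W)\ot_HM)=\dim W\cdot\dim M$. In particular
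$\dim\ov W=\dim W$, and the source and target of
\[
\kappa_W\ot_HV:\sR(W)\ot_HV\to V\ot\ov W
\]
have the same finite dimension.

Next take $\cA_+=V\oplus W$ with zero multiplication. By \eqref{aug} and the bigrading, the
bimodule $U(\cA,H)$ has a direct summand
\[
H\oplus T(V)\oplus T(W)\oplus\coker\xi_{V,W}.
\]
After applying $-\ot_Hk$, the first three terms already have total dimension $\dim\cA$. By
\eqref{count} the fourth term vanishes. So $\xi_{V,W}\ot_Hk=\kappa_W\ot_HV$ is onto, hence
bijective.

The formula $(h\ot w)\ot f\mapsto\va(h)f(w)$ defines an $H$-linear map
$\sR(W)\ot_HV\to k$, where we identify $V$ with $W^*$. Composing it with
$(\kappa_W\ot_HV)^{-1}$, we obtain an $H$-linear map $\ev:V\ot\ov W\to k$ with
$\ev(x^1f\ot\ov{x^2\ot wx^3})=f(w)$. Then $f(\sigma_W(p))=\ev(f\ot p)$ defines a map
satisfying \eqref{s1} and \eqref{s2}. By Proposition \ref{admprop}(ii), $V$ has a right dual.
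\end{proof}

\begin{remarks}
(i) Condition (C) does not imply (B). Let $H$ be the monoid bialgebra of
$\langle a,b\mid ab=1\rangle$. Its finite dimensional modules are modules over the quotient
Hopf algebra $k\mathbb Z$, so they have duals. A skew preantipode would satisfy
$\sigma(1)=1$ and $\sigma(a)a=1=a\sigma(a)$, but $a$ is not invertible.

(ii) If $\dim H<\infty$, then (C) implies (A) by \cite[Theorem 3.1]{s3}, and the antipode
is bijective by a theorem of Bulacu and Caenepeel (see \cite[Section 4]{s3}). So among
finite dimensional quasi-bialgebras, \cite[Theorem 10.4]{bpv} characterizes the quasi-Hopf
algebras.
\end{remarks}

\section{Hopf bimodules}\label{hb}

Let $\fA$ be a right comodule algebra. We have bimodule isomorphisms
\begin{gather*}
\sR(W\ot W')\cong\sR(W)\ot_\fA\sR(W'),\qquad
1\ot w\ot w'\mapsto(\tX^1\ot w\tX^2)\ot(1\ot w'\tX^3),\\
\sE(D')\ot_\fA\sE(D)=(\fA\ot D)\ot D'\xrightarrow{\ \Phi_\rho\ }\sE(D\ot D').
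\end{gather*}
By \eqref{pent}, they make $\sR$ a monoidal functor and $\sE$ a monoidal functor which
reverses the order of the factors. Passing to $H^{op}$ and $\fA^{op}$ exchanges the two.

For a right module algebra $B$, the $\fA$-ring $\sR(B)$ is the generalized smash product
$\fA\gtl B$ of \cite{bpv}. For a left module algebra $D$, a module over the $\fA$-ring
$\sE(D)$ is an $\fA$-module $M$ with a unital $\fA$-linear action $M\ot D\to M$ satisfying
$(md)d'=(\tX^1m)((\tX^2d)(\tX^3d'))$.

\begin{lemma}\label{gamma}
For right modules $W,W'$ there is a natural $H$-linear map
$\gamma:\ov{W\ot W'}\to\ov{W'}\ot\ov W$, independent of $\fA$, such that the above
isomorphisms identify $\kappa_W\ot_\fA\kappa_{W'}$ with $\sE(\gamma)\circ\kappa_{W\ot W'}$.
\end{lemma}

\begin{proof}
For $w\in W$ and $w'\in W'$ put
\[
\pi(a\ot g\ot g'\ot f\ot f')=a\ot\ov{g\ot w'f'}\ot\ov{g'\ot wf}.
\]
By \eqref{bar}, $\pi(yh^{23})=\pi(yh^{14})=\va(h)\pi(y)$. The image of $1\ot w\ot w'$ under
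$\kappa_W\ot_\fA\kappa_{W'}$ is
\begin{multline*}
\pi\big(\Phi^{0,1,2}\Phi^{(01)2,3,4}\iP^{01,2,3}\iP^{0,1,4}\big)\\
=\pi\big(\Phi^{0,1,2}\Phi^{(01)2,3,4}\iP^{01,2,3}\iP^{01,23,4}\iP^{0,1,(23)4}\big).
\end{multline*}
The last product of reassociators leads from the bracketing $0(1((23)4))$ to $(0(12))(34)$.
By Mac Lane's coherence theorem, in its form for module categories, it equals
$\iP^{0,12,34}\delta$, where $\delta=\Phi^{12,3,4}\iP^{1,2,3}\iP^{1,23,4}\in H^{\ot4}$. So it
suffices to put $\gamma(\ov{h\ot w\ot w'})=\pi(h^{12}\delta)$, with leg $0$ omitted. This
respects \eqref{bar} because $h^{(12)(34)}\delta=\delta h^{1((23)4)}$.
\end{proof}

\begin{proposition}\label{twosided}
Let $H$ have a preantipode and let $D$ be a left module algebra. Then the right module
$\un D=k\ot_H(H\ot D)$, formed with the diagonal left action, is a right module algebra with
$\dim\un D=\dim D$. For every left module algebra $A$, the category of $A$-$D$-bimodules in
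${}_H\cM$ is isomorphic to the category of left modules over the two-sided smash product
$A\#H\#\un D$.
\end{proposition}

\begin{proof}
The quasi-bialgebra $H^{op}$ has a skew preantipode. We apply Lemmas \ref{kappa} and
\ref{gamma} and Proposition \ref{admprop} to $H^{op}$ and $\fA^{op}$. They give
$\dim\un D=\dim D$ and natural isomorphisms $\kappa:\sE(D)\to\sR(\un D)$. These are compatible
with tensor products through a map $\gamma:\un{D\ot D}\to\un D\ot\un D$ which does not depend
on $\fA$. Taking $\fA=H$ and applying $k\ot_H-$, we see that $\gamma$ is bijective.

Give $\un D$ the multiplication $\un m\circ\gamma^{-1}$ and the unit $k=\un k\to\un D$. Then
$\kappa$ preserves products and units for every $\fA$. So $\sR(\un D)$ is associative and
unital. Since $\sR$ is faithful for $\fA=H$, it follows that $\un D$ is a right module algebra.
Thus $\sE(D)\cong\fA\gtl\un D$ as $\fA$-rings.

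Now take $\fA=A\#H$, with $\rho(a\#h)=(x^1a\#x^2h_1)\ot x^3h_2$ and
$\Phi_\rho=(1\#X^1)\ot X^2\ot X^3$, as in \cite[Section 8]{bpv}. Its modules are the left
$A$-modules in ${}_H\cM$, and $A$ acts on $M\ot D$ through the associativity constraint. So
$\sE(D)$-modules are exactly $A$-$D$-bimodules in ${}_H\cM$. Finally,
$(A\#H)\gtl\un D=A\#H\#\un D$ by \cite[Proposition 8.1]{bpv}, which holds for every
quasi-bialgebra.
\end{proof}

\begin{theorem}
Let $H$ be a quasi-bialgebra, of any dimension, with a preantipode and a skew preantipode. Let
$\cA$ and $\cD$ be bimodule algebras, for instance $\cA=\cD=H^*$. Then the category of
$\cA$-$\cD$-bimodules in ${}_H\cM_H$ is isomorphic to the category of left modules over
$\cA\#(H\ot H^{op})\#\un\cD$, and $\dim\un\cD=\dim\cD$.
\end{theorem}

\begin{proof}
The monoidal category ${}_H\cM_H$ is that of left modules over $H\ot H^{op}$, which has the
preantipode $\mathsf S\ot\sigma$. Apply Proposition \ref{twosided}.
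\end{proof}

\section{A quasi-bialgebra with a preantipode and no antipode}\label{ex}

We will start from a Hopf algebra and replace its forgetful functor by another functor
compatible with tensor products. First we check that (B) survives such a replacement; compare
\cite[Theorem 5.1]{twz}.

\begin{lemma}\label{morita}
Let $K,H$ be quasi-bialgebras and let $F=\Hom_K(Q,-):{}_K\cM\to{}_H\cM$ be a $k$-linear monoidal
equivalence. Let $F_2=\Hom_{K\ot K}(Q\ot Q,-)$ be the induced equivalence
${}_{K\ot K}\cM\to{}_{H\ot H}\cM$. Then $F_2(P_K)\cong P_H$, and $K$ has a skew preantipode if
and only if $H$ has one.
\end{lemma}

\begin{proof}
Let $t:{}_{H\ot H}\cM\to{}_H\cM$ be restriction along $\Delta$, and let $\ell=(H\ot H)\ot_H-$ be
its left adjoint. Then $\ell k=P_H$. For an $H$-module $M$ and an $H\ot H$-module $Z$, let
$M\odot Z$ be $M\ot Z$ with $H\ot H$ acting through $\Delta\ot id$. The map
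$\kappa_H\ot_HM:\ell M\to M\odot\ell k$ is adjoint to the composite
\[
M=M\ot k\longrightarrow M\ot t\ell k\xrightarrow{\ \iP\ }t(M\odot\ell k).
\]
By Lemma \ref{kappa} and Proposition \ref{admprop}, $H$ has a skew preantipode if and only if
these maps are bijective for all $M$. The same holds for $K$.

If $Z$ is an external tensor product of two $K$-modules, the monoidal structure of $F$ gives
natural isomorphisms $tF_2Z\cong FtZ$ and $FM\odot F_2Z\cong F_2(M\odot Z)$, compatible with the
maps $\iP$. All these functors preserve colimits in $Z$. So the isomorphisms and their
compatibility extend from $Z=K\ot K$ to all $Z$. Passing to left adjoints gives
$\ell F\cong F_2\ell$, whence $F_2(P_K)\cong P_H$. Under these identifications $F_2$ carries
$\kappa_K\ot_KM$ to $\kappa_H\ot_HFM$.
\end{proof}

\subsection{The Hopf algebra}
View the elements of $GL_{12}$ as $3\times3$ arrays of $4\times4$ blocks, indexed by
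$\mathbb Z/3$. For $j\in\mathbb Z/3$, let $G^{(j)}\cong GL_4^3$ consist of the matrices whose
nonzero blocks are those in the positions $(r,r+j)$. The union of the $G^{(j)}$ is a closed
subgroup. Its coordinate ring is a commutative Hopf algebra
\[
\cO=\cO^{(0)}\times\cO^{(1)}\times\cO^{(2)}.
\]
The units $e_j$ of the three factors satisfy $\Delta(e_l)=\sum_{i+j=l}e_i\ot e_j$ and
$S(e_j)=e_{-j}$.

Put $(d_0,d_1,d_2)=(1,0,0)$, and give the entries of the block $(r,r')$ the degree
$d_r-d_{r'}\in\mathbb Z/8$. This grades $\cO$. The $e_j$ have degree $0$, and $\Delta,\va,S$
preserve degrees. So we can form the smash product Hopf algebra $K=\cO\#k^{\mathbb Z/8}$. It is
generated by the Hopf subalgebra $\cO$ and by orthogonal idempotents $p_z$ $(z\in\mathbb Z/8)$
with sum $1$, subject to
\[
p_zf=fp_{z-\deg f},\qquad\Delta(p_z)=\sum_yp_y\ot p_{z-y},\qquad S(p_z)=p_{-z},
\]
for homogeneous $f\in\cO$. We have $S^2=id$.

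The category $\cC={}_K\cM$ is that of graded $\cO$-modules $M=\bigoplus M_z$, with the usual
grading on tensor products. It is the direct sum of the categories $\cC_j$ of graded
$\cO^{(j)}$-modules, and $\cC_i\ot\cC_j\subseteq\cC_{i+j}$. On $\cC_j$ let $F_z$ be the functor
$M\mapsto M_z$. It is represented by $Ke_jp_z$, the free $\cO^{(j)}$-module on one generator of
degree $z$. We write $nF_z$ for the direct sum of $n$ copies of $F_z$.

\begin{lemma}\label{shifts}
On $\cC_j$ with $j\ne0$ there are natural isomorphisms
\begin{equation}\label{isos}
4F_z\cong4F_{z+1},\qquad6F_z\cong6F_{z+2},\qquad F_z\cong F_{z+4}.
\end{equation}
If $\bigoplus_{i=1}^nF_{a_i}\cong\bigoplus_{i=1}^nF_{b_i}$ on $\cC_j$, then
$\sum a_i\equiv\sum b_i\pmod4$.
\end{lemma}

\begin{proof}
The block $(0,j)$ is an invertible $4\times4$ matrix $Y$ over $\cO^{(j)}$ with entries of degree
$1$. The isomorphisms \eqref{isos} are given by $Y$, $\bigwedge^2Y$ and $\det Y$.

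An isomorphism as in the second assertion is given by an invertible matrix over $\cO^{(j)}$ whose
$(i,l)$ entry has degree $b_i-a_l$. Its determinant is a unit of degree $\sum b_i-\sum a_i$. Now
$\cO^{(j)}$ is a polynomial ring localized at three irreducible determinants. So its units are
scalar multiples of Laurent monomials in these determinants, and they have degree divisible by $4$.
\end{proof}

\subsection{The new forgetful functor}
Define a functor $F$ from $\cC$ to vector spaces by
\[
F|_{\cC_0}=\bigoplus_{z\in\mathbb Z/8}F_z,\qquad
F|_{\cC_1}=6F_0\oplus2F_1,\qquad F|_{\cC_2}=8F_0 .
\]
Then $F=\Hom_K(Q,-)$, where
\[
Q=Ke_0\oplus(Ke_1p_0)^6\oplus(Ke_1p_1)^2\oplus(Ke_2p_0)^8 .
\]
By the first isomorphism in \eqref{isos}, every $Ke_jp_z$ is a summand of $Q$. So $Q$ is a
progenerator. Note that $F(k)=k$.

\begin{lemma}\label{quasi}
There is a natural isomorphism $J_{M,N}:F(M\ot N)\to F(M)\ot F(N)$ which is the identity if $M=k$
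or $N=k$.
\end{lemma}

\begin{proof}
It suffices to define $J$ on each $\cC_i\times\cC_j$. On $\cC_0\times\cC_0$ we take the identity.

Let $j\ne0$, and let $F^{[y]}$ be obtained from $F|_{\cC_j}$ by adding $y$ to all indices. We
claim that $F^{[y]}\cong F$ on $\cC_j$. For $j=2$ this is immediate from \eqref{isos}. For $j=1$,
\eqref{isos} gives
\[
F^{[y+1]}=6F_{y+1}\oplus2F_{y+2}\cong2F_{y+1}\oplus6F_{y+2}
\cong2F_{y+1}\oplus6F_y=F^{[y]} .
\]
Fix such isomorphisms, taking the identity for $y=0$. For $M\in\cC_0$ and $N\in\cC_j$ we obtain
\[
F(M\ot N)=\bigoplus_yM_y\ot F^{[-y]}(N)\cong\bigoplus_yM_y\ot F(N)=F(M)\ot F(N),
\]
and this is the identity for $M=k$. The case $\cC_j\times\cC_0$ is symmetric.

Finally, let $i,j\ne0$ and put $F_{y,w}(M,N)=M_y\ot N_w$. By \eqref{isos}, the isomorphism class
of $F_{y,w}$ depends only on $(y,w)$ modulo $4$, and $4F_{y,w}\cong4F_{0,0}$. Both $F(M)\ot F(N)$
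and $F(M\ot N)$ are sums of $64$ functors $F_{y,w}$. We show that in both sums each class of
$(y,w)$ modulo $4$ occurs a multiple of four times. Both functors are then isomorphic to
$64F_{0,0}$.

For $F(M)\ot F(N)$ this holds because all multiplicities in $F|_{\cC_1}$ and $F|_{\cC_2}$ are
even. If $i+j=0$, then $F(M\ot N)$ contains each $F_{y,w}$ with $(y,w)\in(\mathbb Z/8)^2$ once,
so each class occurs four times. If $i+j\neq0$, then $F(M\ot N)$ is a sum of terms
$(M\ot N)_z=\bigoplus_yM_y\ot N_{z-y}$, each taken an even number of times. In such a term the
indices $y$ and $y+4$ give the same class.
\end{proof}

Let $H=\End_K(Q)^{op}$ be the algebra of natural endomorphisms of $F$. Then $F$ is an equivalence
$\cC\to{}_H\cM$. The natural endomorphisms of $(M_1,\dots,M_n)\mapsto F(M_1)\ot\cdots\ot F(M_n)$
form the algebra $H^{\ot n}$. Let $\va(h)$ be the action of $h$ on $F(k)=k$. Define $\Delta(h)$
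to be $J\circ h_{M\ot N}\circ J^{-1}$, and let $\Phi$ be the associativity constraint of $\cC$
transported by $J$. By Lemma \ref{quasi} and the usual reconstruction argument
\cite[Section 1]{d}, $(H,\Delta,\va,\Phi)$ is a quasi-bialgebra and $F$ is a monoidal equivalence.

\begin{theorem}\label{mainex}
Over any field $k$, the quasi-bialgebra $H$ has a preantipode and a skew preantipode, but neither
$H$ nor $H^{cop}$ has an antipode, bijective or not. The algebra $H$ is a finite module over an
affine central subalgebra, and so it is noetherian.
\end{theorem}

\begin{proof}
The Hopf algebra $K$ has the skew preantipode $S^{-1}=S$. By Lemma \ref{morita}, $H$ has a skew
preantipode.

Suppose that $H^{cop}$ has an antipode. By Proposition \ref{free}, $P_H$ is isomorphic to
$H=F(Q)$ as a module over the second tensor factor. The same proposition identifies $P_K$ with
$K$, the action being $(a\ot b)c=bcS(a)$. Write $Q=\bigoplus_iK\epsilon_i$, where each
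$\epsilon_i$ is one of the idempotents $e_jp_z$. By Lemma \ref{morita}, as a module over the
second factor,
\[
P_H\cong F_2(P_K)=F(Q'),\qquad Q'=\bigoplus_i(\epsilon_i\ot1)P_K=\bigoplus_iKS(\epsilon_i).
\]
Since $F$ is an equivalence, $Q'\cong Q$. But $S(e_jp_z)=e_{-j}p_{-z}$, so the components of $Q'$
and $Q$ in $\cC_1$ are
\[
(Ke_1p_0)^8\qquad\text{and}\qquad(Ke_1p_0)^6\oplus(Ke_1p_1)^2 .
\]
Hence $8F_0\cong6F_0\oplus2F_1$ on $\cC_1$. By Lemma \ref{shifts} this gives $0\equiv2\pmod4$, a
contradiction.

The functor $F$ is also a monoidal equivalence ${}_{K^{cop}}\cM\to{}_{H^{cop}}\cM$, and $K^{cop}$
is a Hopf algebra with the same antipode $S$. The same argument therefore shows that $H$ has a
preantipode and no antipode.

Finally, $\cO$ is an affine commutative algebra graded by a finite group. So it is a finite module
over its component $\cO_0$ of degree zero, which is affine. This component is central in $K$, and
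$Q$ is a finite faithful $\cO_0$-module. Hence $\cO_0$ embeds in the center of $H$, and $H$ is a
finite $\cO_0$-module.
\end{proof}

\begin{remarks}
(i) By the main result of \cite{sa1}, the structure theorem for quasi-Hopf bimodules holds over
$H$. So this theorem does not characterize quasi-Hopf algebras, and finite dimensionality cannot
be replaced in \cite[Theorem 3.1]{s3} by finiteness over an affine center.

(ii) Over this $H$ every $\cA\bowtie\bA$ exists and is built on $\ov\cA\ot\bA$, with
$\dim\ov\cA=\dim\cA$. By Proposition \ref{free}, however, there is no isomorphism $\ov W\cong W$
natural in the right module $W$.

(iii) Our example has the same monoidal category of modules as a Hopf algebra. We do not know
whether every quasi-bialgebra with a preantipode and a skew preantipode has the same monoidal
category of modules as some quasi-Hopf algebra.
\end{remarks}

\end{document}
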